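\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{slanted}{8pt}{4pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{headed}{8pt}{4pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmnote{#3}}
\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{headed}
\newtheorem{pg}[thm]{}

\newcommand{\pgref}[1]{\textup{(\ref{#1})}}
\newcommand{\s}[1]{\tilde{#1}}
\newcommand{\Lt}[1][R]{\otimes^{\mathbf L}_{#1}}
\newcommand{\RH}[3][R]{\operatorname{\mathbf{R}Hom}_{#1}(#2,#3)}
\newcommand{\Hom}[3][R]{\operatorname{Hom}_{#1}(#2,#3)}
\newcommand{\cD}{\mathsf D}
\newcommand{\cA}{\mathsf A}
\newcommand{\cB}{\mathsf B}
\newcommand{\cP}{\mathsf P}
\newcommand{\cI}{\mathsf I}
\newcommand{\cF}{\mathsf F}
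\newcommand{\GP}{\mathsf{GP}}
\newcommand{\GI}{\mathsf{GI}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\fg}{^{\mathrm f}}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Ascent of Auslander Categories by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $R\to S$ be a homomorphism of finite flat dimension between
  noetherian rings with dualizing complexes. Christensen and Holm proved
  a base change theorem for the Auslander categories of $R$ and $S$ by
  translating it into a statement about Gorenstein dimensions.

  We prove the theorem directly, by truncating an ordinary injective or
  projective resolution. The same device gives a uniform proof of their
  evaluation isomorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

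\noindent
A dualizing complex $D$ for a commutative noetherian ring $R$ singles out
two subcategories, $\cA(R)$ and $\cB(R)$, of the derived category. These
Auslander categories go back to work of Avramov and Foxby \cite{AF97} on
local homomorphisms. Their behavior under base change is described by a
theorem of Christensen and Holm \cite[thm.~(2.8)]{CH}, which is
\pgref{thm:main} below:
\begin{quote}
  \textbf{Theorem I.} \slshape Let $\varphi\colon R\to S$ be a
  homomorphism of finite flat dimension between noetherian rings with
  dualizing complexes. Let $\s F$, $\s P$, and $\s I$ be bounded
  $S$--complexes of finite flat, projective, and injective dimension,
  respectively. For $A\in\cA(R)$ and $B\in\cB(R)$ one has
  \begin{gather*}
    \s F\Lt A\in\cA(S),\qquad \RH{\s P}{B}\in\cB(S),\\
    \text{and}\quad \RH{A}{\s I}\in\cB(S).
  \end{gather*}
\end{quote}
Direct computations are available when the dualizing complex $\s D$ for
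$S$ is $S\Lt D$, see \cite[(5.8)]{C01}, and when $\varphi$ is finite and
local, see \cite[sec.~6]{C01} and \cite[prop.~2.3]{KY}. The proof of the
general case in \cite{CH} rests on the main theorems of Christensen,
Frankild, and Holm \cite{CFH06}, which identify the objects of $\cA$ and
$\cB$ as the complexes of finite Gorenstein dimensions. Those theorems are
used in one direction over $R$ and in the other over $S$, together with
results that allow derived functors to be computed from Gorenstein
resolutions. Christensen and Holm note in \cite[(2.5)]{CH} that they know
no way around Gorenstein dimensions, and we have not found one in the later
literature.

The proof given here needs no Gorenstein modules and no complete
resolutions. For the first assertion it runs as follows. Cut an injective
resolution of $D\Lt A$ at degree $-n$ and apply $\RH{D}{-}$. This gives a
triangle
\[
  A_n\longrightarrow A\longrightarrow F_n\longrightarrow
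\]
in which $F_n$ has finite flat dimension, while the homology of $A_n$ and
of $D\Lt A_n$ moves off to $-\infty$ as $n$ grows. The homology of
$\s D\Lt A_n$ does the same, because $\s D$ is the tensor product of $D$
and a complex of finite flat dimension over $R$. In any fixed degree one
may therefore replace $A$ by $F_n$, and for $F_n$ the assertion is clear.

The three companion relations \cite[cor.~(3.6)]{CH} follow formally; see
\pgref{cor:main}. In \cite{CH} they are derived from new evaluation
isomorphisms, \cite[thms.~(3.1) and (3.2)]{CH}. We do not need those
isomorphisms for base change, but truncation proves all of them as well.
A typical case is \pgref{thm:ev}(c):
\begin{quote}
  \textbf{Theorem II.} \slshape Let $\varphi$ have finite flat dimension
  and $S$ be noetherian. Let $Y$ and $Z$ be $S$--modules of finite
  injective dimension with $Y$ finitely generated. For every $R$--module
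  $X$ of finite Gorenstein flat dimension one has
  \[
    \RH[S]{Y}{Z}\Lt X\simeq\RH[S]{Y}{Z\Lt X}.
  \]
\end{quote}

The tools have precedents. Lemma~\pgref{lem:escape} is a form of the
way-out argument in \cite[I.7.1]{RD}. Triangles like the one above were
constructed by Christensen and Iyengar \cite[thm.~3.1]{CI} for complexes of
finite Gorenstein flat dimension; here they come straight from the
definition of $\cA(R)$. Transport of resolutions along $D\otimes_R-$ and
$\Hom{D}{-}$ also underlies the description of Auslander categories by
Iyengar and Krause \cite{IK}. The complex that links $D$ to $\s D$ is
essentially the relative dualizing complex of \cite{AF97}.

Sections \ref{sec:notation} and \ref{sec:AB} recall textbook material.
Theorem~I is proved in section \ref{sec:ascent}. Evaluation morphisms are
treated in section \ref{sec:ev}, on which the earlier sections do not
depend.

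\setcounter{section}{-1}
\section{Notation and prerequisites}
\label{sec:notation}

\noindent
Rings are commutative with unit, and $\varphi\colon R\to S$ is a ring
homomorphism. We set $\fd\varphi=\fd_RS$. The notation is close to that of
\cite{CH}; a general reference is \cite{CFH24}.

\begin{pg}[Complexes]
  \label{est}
  Complexes are graded homologically, and $\cD(R)$ is the derived category
  of $R$. The numbers $\sup X$ and $\inf X$ are the supremum and infimum of
  the set $\{i\mid \HH_i(X)\ne0\}$, and an object $X$ of $\cD(R)$ is
  \emph{bounded} if this set is finite. We write $\cP(R)$, $\cI(R)$, and
  $\cF(R)$ for the subcategories of bounded objects of finite projective,
  injective, and flat dimension. A superscript $\mathrm f$ means that the
  homology is finitely generated.

  Let $X$ and $Y$ be bounded, and let $P\in\cP(R)$, $I\in\cI(R)$, and
  $F\in\cF(R)$. The following estimates are read off from resolutions:
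  \begin{gather*}
    \sup\RH{X}{Y}\le\sup Y-\inf X,\qquad
    \inf(X\Lt Y)\ge\inf X+\inf Y,\\
    \sup(F\Lt X)\le\fd_RF+\sup X,\\
    \inf\RH{P}{X}\ge\inf X-\pd_RP,\qquad
    \inf\RH{X}{I}\ge-\sup X-\id_RI.
  \end{gather*}
  In particular, $F\Lt X$, $\RH{P}{X}$, and $\RH{X}{I}$ are bounded.
\end{pg}

\begin{pg}[Change of rings]
  \label{change}
  Associativity and adjunction give the familiar inclusions
  \begin{gather*}
    \cF(S)\Lt\cF(R)\subseteq\cF(S),\\
    \RH{\cP(S)}{\cI(R)}\subseteq\cI(S),\qquad
    \RH{\cF(R)}{\cI(S)}\subseteq\cI(S).
  \end{gather*}
  When $\fd\varphi$ is finite, they also give $\cF(S)\subseteq\cF(R)$ and
  $\cI(S)\subseteq\cI(R)$.
\end{pg}

\begin{pg}[Classical evaluation]
  \label{eval}
  Let $R$ be noetherian and $M$ a bounded $R$--complex with finitely
  generated homology. For a bounded $S$--complex $Y$ and for
  $\s F\in\cF(S)$ and $\s I\in\cI(S)$, the evaluation morphisms
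  \begin{align*}
    \RH{M}{Y}\Lt[S]\s F&\longrightarrow\RH{M}{Y\Lt[S]\s F},\\
    M\Lt\RH[S]{Y}{\s I}&\longrightarrow\RH[S]{\RH{M}{Y}}{\s I}
  \end{align*}
  are invertible; cf.~\cite[lem.~4.4]{AF91}. Indeed, resolve $M$ by
  finitely generated free modules, and represent $Y$, $\s F$, and $\s I$ by
  complexes with finitely many non-zero terms, flat for $\s F$ and
  injective for $\s I$. Both maps are then bijective in every degree.
\end{pg}

\section{Auslander categories}
\label{sec:AB}

\noindent
In this section $R$ is noetherian with a \emph{dualizing complex} $D$. That
is, $D$ belongs to $\cI\fg(R)$ and the homothety $R\to\RH{D}{D}$ is
invertible.

\begin{pg}[Definition]
  The adjoint functors $D\Lt-$ and $\RH{D}{-}$ have unit and counit
  \[
    \eta_X\colon X\to\RH{D}{D\Lt X}\qquad\text{and}\qquad
    \varepsilon_X\colon D\Lt\RH{D}{X}\to X.
  \]
  A bounded complex $X$ is in $\cA(R)$ if $D\Lt X$ is bounded and $\eta_X$
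  is invertible. It is in $\cB(R)$ if $\RH{D}{X}$ is bounded and
  $\varepsilon_X$ is invertible.
\end{pg}

The next proposition contains everything we use about these categories.
Parts (a) and (b) are Foxby equivalence \cite[thm.~(3.2)]{AF97}; for (c)
and the idea of its proof see Foxby \cite{F77} and J{\o}rgensen \cite{J}.
We recall the short arguments.

\begin{prp}
  \label{prp:foxby}
  The following hold:
  \begin{itemize}
  \item[\upshape(a)] $\cA(R)$ and $\cB(R)$ are triangulated subcategories
    of $\cD(R)$, and $D\Lt-$ is an equivalence $\cA(R)\to\cB(R)$ with
    quasi-inverse $\RH{D}{-}$.
  \item[\upshape(b)] One has $\cF(R)\subseteq\cA(R)$ and
    $\cI(R)\subseteq\cB(R)$, and these subcategories correspond to each
    other under the equivalence.
  \item[\upshape(c)] $\cF(R)=\cP(R)$.
  \end{itemize}
\end{prp}

\begin{proof}[\bf Proof]
  Part (a) is a formal property of adjoint triangulated functors.

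  (b): For $F\in\cF(R)$ and $I\in\cI(R)$ the complexes $D\Lt F$ and
  $\RH{D}{I}$ are bounded, and \pgref{eval} gives
  \begin{align*}
    \RH{M}{D\Lt F}&\simeq\RH{M}{D}\Lt F,\\
    M\Lt\RH{D}{I}&\simeq\RH{\RH{M}{D}}{I}.
  \end{align*}
  With $M=D$ this says that $\eta_F$ and $\varepsilon_I$ are invertible. As
  $M$ runs through the finitely generated modules, the right-hand sides are
  uniformly bounded by \pgref{est}. Hence $D\Lt F\in\cI(R)$ and
  $\RH{D}{I}\in\cF(R)$.

  (c): Set $d=\sup D+\id_RD$. Let $F$ be a flat module and $K$ its
  $(d+1)$st syzygy, which is flat too. By (a) and (b) one has
  $\RH{F}{K}\simeq\RH{D\Lt F}{D\Lt K}$. Since $\id_R(D\Lt K)\le\id_RD$,
  this complex has infimum at least $-d$. Thus $\Ext_R^{d+1}(F,K)=0$, which
  means that $\pd_RF\le d$.
\end{proof}

\section{Ascent properties}
\label{sec:ascent}

\noindent
Say that a sequence of complexes $(Z_n)$ \emph{escapes} if, for each $i$,
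one has $\HH_i(Z_n)=0$ for $n\gg0$. This is the case if
$\sup Z_n\to-\infty$ or $\inf Z_n\to\infty$.

\begin{lem}
  \label{lem:escape}
  Let $\tau\colon\Phi\to\Psi$ be a natural transformation of triangulated
  functors $\cD(R)\to\cD(S)$, both covariant or both contravariant. Suppose
  that for every $n\ge1$ there is an exact triangle
  \[
    X_n\to X\to E_n\to\qquad\text{or}\qquad E_n\to X\to X_n\to
  \]
  with $\tau_{E_n}$ invertible. If $(\Phi X_n)$ and $(\Psi X_n)$ escape,
  then $\tau_X$ is invertible.
\end{lem}

\begin{proof}[\bf Proof]
  Fix $i$, and choose $n$ such that $\Phi X_n$ and $\Psi X_n$ have no
  homology in degrees $i-1$, $i$, and $i+1$. Both $\HH_i\Phi$ and
  $\HH_i\Psi$ turn the morphism between $X$ and $E_n$ into an isomorphism.
  This identifies $\HH_i(\tau_X)$ with the bijection $\HH_i(\tau_{E_n})$.
\end{proof}

\begin{thm}
  \label{thm:main}
  Let $R$ and $S$ be noetherian with dualizing complexes $D$ and $\s D$,
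  and let $\fd\varphi$ be finite.
  \begin{itemize}
  \item[\upshape(a)] For $\s F\in\cF(S)$ and $A\in\cA(R)$ one has
    $\s F\Lt A\in\cA(S)$.
  \item[\upshape(b)] For $\s P\in\cP(S)$ and $B\in\cB(R)$ one has
    $\RH{\s P}{B}\in\cB(S)$.
  \item[\upshape(c)] For $A\in\cA(R)$ and $\s I\in\cI(S)$ one has
    $\RH{A}{\s I}\in\cB(S)$.
  \end{itemize}
\end{thm}

\begin{proof}[\bf Proof]
  By \pgref{change} and \pgref{prp:foxby}(c), the complexes $\s F$ and
  $\s P$ are in $\cF(R)=\cP(R)$, while $\s I$ and $\s D$ are in $\cI(R)$.
  By \pgref{prp:foxby}(b) the $S$--complex $T=\RH{D}{\s D}$ is therefore in
  $\cF(R)=\cP(R)$, and the counit $D\Lt T\to\s D$, which is $S$--linear, is
  invertible. For every $X\in\cD(R)$, associativity and adjunction now give
  \begin{align}
    \s D\Lt[S](\s F\Lt X)
      &\simeq\s F\Lt[S](T\Lt(D\Lt X)),\tag{1}\\
    \RH[S]{\s D}{\RH{\s P}{X}}
      &\simeq\RH[S]{\s P}{\RH{T}{\RH{D}{X}}},\tag{2}\\
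    \RH[S]{\s D}{\RH{X}{\s I}}
      &\simeq\RH[S]{T\Lt(D\Lt X)}{\s I}.\tag{3}
  \end{align}
  In view of \pgref{est}, this settles all boundedness requirements in
  (a)--(c). It remains to check the unit $\s\eta$ and the counit
  $\s\varepsilon$ associated with $\s D$.

  (a): Let $J$ be an injective resolution of $D\Lt A$ with $J_i=0$ for
  $i\gg0$. Hard truncation gives an exact sequence
  \[
    0\to J_{\le-n}\to J\to J_{>-n}\to0
  \]
  with $J\in\cB(R)$ and $J_{>-n}\in\cI(R)$, so also $J_{\le-n}\in\cB(R)$.
  Apply $\RH{D}{-}$. By \pgref{prp:foxby} the result is a triangle
  $A_n\to A\to F_n\to$ in $\cA(R)$ with $F_n\in\cF(R)$ and
  $D\Lt A_n\simeq J_{\le-n}$. In particular,
  \[
    \sup(D\Lt A_n)\le-n\qquad\text{and}\qquad\sup A_n\le-n-\inf D.
  \]
  Set $\tau_X=\s\eta_{\s F\Lt X}$. It is invertible for $X=F_n$, as
  $\s F\Lt F_n\in\cF(S)\subseteq\cA(S)$. By \pgref{est} and (1), the source
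  and target of $\tau_{A_n}$ have suprema at most
  \[
    -n-\inf D+\fd_R\s F\qquad\text{and}\qquad
    -n+\fd_RT+\fd_S\s F-\inf\s D.
  \]
  So they escape, and $\tau_A$ is invertible by Lemma~\pgref{lem:escape}.

  (c): Use the same triangles, and set
  $\tau_X=\s\varepsilon_{\RH{X}{\s I}}$. It is invertible for $X=F_n$, as
  $\RH{F_n}{\s I}\in\cI(S)\subseteq\cB(S)$. By \pgref{est} and (3), the
  source and target of $\tau_{A_n}$ have infima at least
  \[
    n-\fd_RT-\id_S\s I+\inf\s D\qquad\text{and}\qquad n+\inf D-\id_R\s I.
  \]
  Again the lemma shows that $\tau_A$ is invertible.

  (b): Let $Q$ be a projective resolution of $\RH{D}{B}$ with $Q_i=0$ for
  $i\ll0$. In the exact sequence $0\to Q_{<n}\to Q\to Q_{\ge n}\to0$ one
  has $Q_{<n}\in\cF(R)$ and $Q\in\cA(R)$, so also $Q_{\ge n}\in\cA(R)$.
  Applying $D\Lt-$ gives a triangle $I_n\to B\to B_n\to$ in $\cB(R)$ with
  $I_n\in\cI(R)$ and
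  \[
    \inf\RH{D}{B_n}\ge n\qquad\text{and}\qquad\inf B_n\ge n+\inf D.
  \]
  Set $\tau_X=\s\varepsilon_{\RH{\s P}{X}}$. It is invertible for $X=I_n$,
  as $\RH{\s P}{I_n}\in\cI(S)$. By \pgref{est} and (2), the source and
  target of $\tau_{B_n}$ have infima at least
  \[
    n-\pd_RT-\pd_S\s P+\inf\s D\qquad\text{and}\qquad n+\inf D-\pd_R\s P.
  \]
  Hence $\tau_B$ is invertible by the lemma.
\end{proof}

Foxby equivalence over $S$ turns the theorem into \cite[cor.~(3.6)]{CH}.

\begin{cor}
  \label{cor:main}
  With the hypotheses and notation of Theorem~\pgref{thm:main} one has
  \[
    \s I\Lt A\in\cB(S),\qquad\RH{A}{\s F}\in\cA(S),\qquad
    \RH{\s I}{B}\in\cA(S).
  \]
\end{cor}

\begin{proof}[\bf Proof]
  By \pgref{prp:foxby} we can write $\s I\simeq\s D\Lt[S]\s Q$ and
  $\s F\simeq\RH[S]{\s D}{\s J}$ with $\s Q\in\cP(S)$ and $\s J\in\cI(S)$.
  The three complexes then become
  \[
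    \s D\Lt[S](\s Q\Lt A),\quad\RH[S]{\s D}{\RH{A}{\s J}},\quad
    \RH[S]{\s D}{\RH{\s Q}{B}}.
  \]
  Now apply \pgref{thm:main} and \pgref{prp:foxby}(a).
\end{proof}

\section{Evaluation morphisms}
\label{sec:ev}

\noindent
Lemma~\pgref{lem:escape} also yields \cite[thms.~(3.1) and (3.2)]{CH}.
These are statements about Gorenstein dimensions, so we begin with the
definitions from \cite{EJ,EJT}. No dualizing complexes are assumed in this
section.

\begin{pg}[Gorenstein dimensions]
  \label{gor}
  Let $G$ be the cokernel of a differential in an exact complex $C$ of
  $R$--modules. One calls $G$
  \begin{itemize}
  \item \emph{Gorenstein projective} if each $C_i$ is projective and
    $\Hom{C}{P}$ is exact for all projective modules $P$;
  \item \emph{Gorenstein injective} if each $C_i$ is injective and
    $\Hom{I}{C}$ is exact for all injective modules $I$;
  \item \emph{Gorenstein flat} if each $C_i$ is flat and $I\otimes_RC$ is
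    exact for all injective modules $I$;
  \item \emph{totally reflexive} if each $C_i$ is finitely generated
    projective and $\Hom{C}{R}$ is exact.
  \end{itemize}
  In each case $C$ is a \emph{complete resolution} of $G$. The categories
  $\GP(R)$, $\GI(R)$, and $\GF(R)$ consist of the objects of $\cD(R)$ that
  are represented by a complex with finitely many non-zero terms, all of
  the first, second, or third kind, respectively. For noetherian $R$ we
  use, as \cite{CH} does, the standard fact that an object of $\GP\fg(R)$
  or $\GF\fg(R)$ has such a representative with totally reflexive terms;
  see \cite[(4.2.6) and (5.1.11)]{C00} and \cite[sec.~3]{CFH06}.
\end{pg}

Parts (a) and (b) below make up \cite[thm.~(3.1)]{CH}. The others make up
\cite[thm.~(3.2)]{CH}, whose last two cases are both covered by (f).

\begin{thm}
  \label{thm:ev}
  Let $\fd\varphi$ be finite, let $X\in\cD(R)$, and let $Y,Z\in\cD(S)$.
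  Each of the four evaluation morphisms below is invertible under any one
  of the conditions listed after it.
  \[
    X\Lt\RH[S]{Y}{Z}\longrightarrow\RH[S]{\RH{X}{Y}}{Z}
  \]
  \begin{itemize}
  \item[\upshape(a)] $R$ is noetherian, $X\in\GP\fg(R)$, $Y\in\cP(S)$, and
    $Z\in\cF(S)$.
  \end{itemize}
  \[
    Y\Lt[S]\RH{Z}{X}\longrightarrow\RH{\RH[S]{Y}{Z}}{X}
  \]
  \begin{itemize}
  \item[\upshape(b)] $S$ is noetherian, $\cF(S)\subseteq\cP(R)$,
    $X\in\GI(R)$, $Y\in\cI\fg(S)$, and $Z\in\cI(S)$.
  \end{itemize}
  \[
    \RH[S]{Y}{Z}\Lt X\longrightarrow\RH[S]{Y}{Z\Lt X}
  \]
  \begin{itemize}
  \item[\upshape(c)] $S$ is noetherian, $X\in\GF(R)$, $Y\in\cI\fg(S)$, and
    $Z\in\cI(S)$.
  \item[\upshape(d)] $R$ is noetherian, $X\in\GF\fg(R)$, and
    $Y,Z\in\cI(S)$.
  \end{itemize}
  \[
    \RH{X}{Y}\Lt[S]Z\longrightarrow\RH{X}{Y\Lt[S]Z}
  \]
  \begin{itemize}
  \item[\upshape(e)] $R$ is noetherian, $X\in\GP\fg(R)$, $Y\in\cF(S)$, and
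    $Z\in\cI(S)$.
  \item[\upshape(f)] $S$ is noetherian, $X\in\GP(R)$,
    $Y\in\cF(S)\cap\cP(R)$, and $Z\in\cI\fg(S)$.
  \end{itemize}
\end{thm}

The proof follows two routine observations. The second is
\cite[lem.~(0.9)]{CH}; we include the argument for completeness.

\begin{pg}[Uniform bounds]
  \label{uniform}
  Fix an $R$--complex $N$. The following complexes have their homology in a
  finite range of degrees that does not depend on the module $G$:
  \begin{itemize}
  \item $\RH{G}{N}$, for $G$ Gorenstein projective and
    $N\in\cP(R)\cup\cI(R)$;
  \item $\RH{N}{G}$, for $G$ Gorenstein injective and
    $N\in\cP(R)\cup\cI(R)$;
  \item $N\Lt G$, for $G$ Gorenstein flat and $N\in\cF(R)\cup\cI(R)$;
  \item $\RH{G}{N}$ and $N\Lt G$, for $G$ totally reflexive and
    $N\in\cF(R)\cup\cI(R)$.
  \end{itemize}
  Indeed, by induction on the length of a resolution we may take $N$ to be
  a projective, injective, or flat module, as appropriate. The underived
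  functor then leaves a complete resolution $C$ exact, so the homology sits
  in degree $0$. In the last case this uses
  $\Hom{C}{N}\cong\Hom{C}{R}\otimes_RN$ and
  $N\otimes_RC\cong\Hom{\Hom{C}{R}}{N}$.
\end{pg}

\begin{pg}[Finite dimensions]
  \label{finite}
  If $R$ is noetherian and $\fd\varphi$ is finite, then
  \begin{gather*}
    \cI(S)\Lt[S]\cF(S)\subseteq\cI(R),\\
    \RH[S]{\cI(S)}{\cI(S)}\subseteq\cF(R),\qquad
    \RH[S]{\cP(S)}{\cF(S)}\subseteq\cF(R).
  \end{gather*}
  For $Y\in\cI(S)\subseteq\cI(R)$ the complexes $\RH{M}{Y}$ are uniformly
  bounded as $M$ runs through the finitely generated $R$--modules, so the
  first two inclusions follow from \pgref{eval} and \pgref{est}. The third
  reduces to the case of a projective $S$--module $\s P$ and a flat
  $S$--module $\s F$. Then $\Hom[S]{\s P}{\s F}$ is a summand of a product
  of copies of $\s F\in\cF(R)$, and products of flat $R$--modules are flat.
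\end{pg}

\begin{proof}[\bf Proof of Theorem~\pgref{thm:ev}]
  Fix $Y$ and $Z$, and write the morphism as
  $\tau_X\colon\Phi X\to\Psi X$. The complexes $X$ with $\tau_X$ invertible
  form a triangulated subcategory. So we may assume that $X$ is a module in
  $\mathcal G$, where $\mathcal G$ is the class of totally reflexive
  modules in (a), (d), and (e), and the class of Gorenstein injective,
  flat, or projective modules in (b), (c), or (f), respectively. Let $C$ be
  a complete resolution of $X$, with $X$ the cokernel of $C_1\to C_0$.

  $1^\circ$ \emph{Each $\tau_{C_i}$ is invertible.} This is clear in (a),
  (d), and (e), where $C_i$ is finitely generated projective. In (b), (c),
  and (f) the relevant functor $\Hom{-}{C_i}$, $-\otimes_RC_i$, or
  $\Hom{C_i}{-}$ is exact. Resolve the complex from $\cI\fg(S)$ by finitely
  generated free $S$--modules, and represent the other $S$--complex by one
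  with finitely many non-zero terms. As in \pgref{eval}, the map
  $\tau_{C_i}$ is then bijective in every degree.

  $2^\circ$ \emph{For $G\in\mathcal G$, the suprema of $\Phi G$ and
  $\Psi G$ have a common upper bound in \textup{(a)}, \textup{(c)}, and
  \textup{(d)}, and their infima have a common lower bound in \textup{(b)},
  \textup{(e)}, and \textup{(f)}.} One side of $\tau_G$ pairs $G$ over $R$
  with $N=\RH[S]{Y}{Z}$ or $N=Y\Lt[S]Z$. Apply \pgref{finite} to $\varphi$
  in (a), (d), and (e), and to the identity of $S$ in the other cases.
  Together with \pgref{change} and the hypotheses, it puts $N$ in $\cF(R)$
  in (a), (c), and (d), in $\cP(R)$ in (b), and in $\cI(R)$ in (e) and (f).
  So this side is uniformly bounded by \pgref{uniform}. On the other side,
  the inner complex $\RH{G}{Y}$, $\RH{Z}{G}$, or $Z\Lt G$ is uniformly
  bounded by \pgref{uniform}, and the first line of estimates in
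  \pgref{est} gives the claim.

  $3^\circ$ In all cases but (b), the exact sequences
  \[
    0\to X\to C_{-1}\to\cdots\to C_{-n}\to G_n\to0
  \]
  give triangles $\Sigma^{-n}G_n\to X\to E_n\to$. In (b), the exact
  sequences
  \[
    0\to G_n\to C_{n-1}\to\cdots\to C_0\to X\to0
  \]
  give triangles $E_n\to X\to\Sigma^nG_n\to$. Here $G_n$ is in
  $\mathcal G$, and $E_n$ is made of $n$ terms of $C$, so $\tau_{E_n}$ is
  invertible by $1^\circ$. By $2^\circ$, the functors $\Phi$ and $\Psi$
  take the shifted modules $G_n$ to sequences whose suprema tend to
  $-\infty$ in (a), (c), and (d), and whose infima tend to $\infty$ in (b),
  (e), and (f); note that the functors are contravariant in the last two
  cases. Lemma~\pgref{lem:escape} finishes the proof.
\end{proof}

\end{document}
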